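\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\newenvironment{proofofclaim}{\par\noindent\underline{Proof of claim:}\space}{\hfill$\blacktriangle$\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ls}{Ls}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Homogeneous continua without transitive homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
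\maketitle

\begin{abstract}
We answer in the negative the question whether every homogeneous continuum admits a transitive homeomorphism. We construct a nine-dimensional homogeneous Peano continuum with an open map onto the two-sphere such that every homeomorphism of the continuum covers an isometry of the sphere. It follows that every homeomorphism has a nonconstant continuous invariant function, and that no amenable group of homeomorphisms has a dense orbit. Such examples exist in all higher dimensions as well, including the infinite one.
\end{abstract}

\section{Introduction}

This paper deals with invertible dynamical systems $(X,h)$, in which $X$ is a continuum and $h$ is a homeomorphism of $X$ onto itself. A basic problem is to decide which continua carry a transitive system of this kind, that is, one with a dense orbit. Many continua fail to do so because they have too few homeomorphisms. For a \emph{homogeneous} continuum, however, the whole space is a single orbit of the homeomorphism group, and one may ask whether some individual homeomorphism must then have a dense orbit. To our knowledge this question is due to J.~M.~Aarts; see \cite{BargeKennedy,Kennedy} for the surrounding circle of problems. We first recall the answer for the classical examples.

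Closed connected manifolds of dimension at least two have transitive homeomorphisms. This goes back to Oxtoby and Ulam \cite{OxtobyUlam}, and the homeomorphism can even be chosen chaotic \cite{AartsDaalderop}. A similar result holds for Menger manifolds \cite{KKTT}. On the Hilbert cube $[0,1]^{\Z}$ one can use the shift.

Every compact connected metrizable abelian group is monothetic \cite{HalmosSamelson}. Hence the circle and all solenoids have minimal translations.

The pseudo-arc is more difficult. Transitive homeomorphisms of this continuum were found by Kennedy \cite{Kennedy}, who thereby answered a question of Barge, and by Minc and Transue \cite{MincTransue}.

If invertibility is not required, local connectedness is already sufficient. Agronsky and Ceder \cite{AgronskyCeder} obtained a transitive self-map on every finite-dimensional Peano continuum, and Karasov\'a and Vejnar \cite{KarasovaVejnar} removed the assumption on the dimension.

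In the opposite direction, homogeneous continua are known to show some rigidity. K.~Kuperberg, W.~Kuperberg and Transue \cite{KKT} proved that homeomorphisms of the product of two Menger curves preserve the product structure. Rigidity of this kind lies behind the homogeneous Peano continua that are not bihomogeneous \cite{KKuperberg,GKuperberg}. It does not by itself exclude transitivity, because the homeomorphisms induced on the factors may be arbitrary. We are not aware of any earlier homogeneous continuum, locally connected or not, that was shown to have no transitive homeomorphism. We prove:

\begin{thmx}[with details in Theorem \ref{thm:nontransitive}]\label{thm:A}
For every $n\in\{9,10,\dots,\infty\}$ there is an $n$-dimensional homogeneous Peano continuum that admits no transitive homeomorphism.
\end{thmx}

The obstruction is a factor shared by all homeomorphisms.

\begin{thmx}[with details in Theorems \ref{thm:homogeneous} and \ref{thm:isometry}]\label{thm:B}
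There are a nine-dimensional homogeneous Peano continuum $X$ and an open continuous surjection $\Phi\colon X\to S^2$ such that
\begin{itemize}[noitemsep]
\item for every homeomorphism $h$ of $X$ there is $A\in O(3)$ with $\Phi\circ h=A\circ\Phi$,
\item every $A\in SO(3)$ arises in this way.
\end{itemize}
\end{thmx}

The construction has two steps. Starting with the trivial bundle $S^2\times S^3\to S^2$, we repeatedly blow up sections, chosen densely at all stages. The inverse limit $E$ is a version, with a parameter in $S^2$, of the trees of manifolds of Jakobsche \cite{Jakobsche} (see also \cite{Stallings,Swiatkowski}). Rotations of $S^2$ lift to $E$ by a back-and-forth argument in the spirit of Mioduszewski \cite{Mioduszewski} and of projective Fra\"iss\'e theory \cite{IrwinSolecki,BartosKubis}. The continuum $X$ then consists of the pairs of points of $E$ whose images in $S^2$ are at distance $1/2$.

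The cohomology ring of $X$ remembers the sections that were blown up, and we deduce from this that every homeomorphism preserves or exchanges the two projections to $S^2$. Using arbitrarily small essential cycles to recognize projections is an idea familiar from \cite{KKT}. The maps induced on $S^2$ respect the distance $1/2$, and an argument of Beckman--Quarles type \cite{BeckmanQuarles} shows that they are isometries.

We do not expect the dimension nine to be optimal. The only one-dimensional homogeneous Peano continua are the circle and the Menger curve \cite{Anderson}, so a locally connected example has dimension at least two.

\begin{question}
What is the least dimension of a homogeneous continuum without transitive homeomorphisms? What is it for Peano continua?
\end{question}

\section{Preliminaries}

All maps are continuous, and we often write $fg$ for $f\circ g$. We put $\N=\{0,1,\dots\}$. The letter $d$ stands for all metrics, including the supremum distance of maps. On the unit sphere $S^2\subseteq\R^3$ it is the angular distance. For subsets $T_0,T_1,\dots$ of a space, $\Ls_n T_n$ is the set of points all of whose neighborhoods meet infinitely many $T_n$.

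\subsection{Continua and their cohomology}

A \emph{continuum} is a nonempty compact connected metrizable space, and it is a \emph{Peano continuum} if it is locally connected. It is \emph{homogeneous} if any point can be sent to any other by a homeomorphism.

A surjection between compact metrizable spaces is \emph{monotone} if preimages of points are connected. Preimages of all connected sets are then connected. If an inverse sequence of continua has monotone bonding maps, the projections of its limit are monotone. If the terms are moreover Peano continua, so is the limit \cite{Capel}.

We write $H^*$ for Alexander--Spanier (\v Cech) cohomology, \emph{always with coefficients in $\Z/2$}, and refer to \cite{Spanier} for its standard properties. On manifolds it agrees with singular cohomology. On compact metrizable spaces it turns inverse limits into direct limits, satisfies the K\"unneth formula, and vanishes in degrees above the dimension. If $U$ is open in a compact metrizable space $F$, the restriction $H^*(F,F\setminus U)\to H^*(\cl U,\bd U)$ is an isomorphism. By the Vietoris--Begle theorem, a monotone surjection induces an injection on $H^1$.

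\subsection{Dynamical systems and isometries}

A group $\Gamma$ of homeomorphisms of a continuum is \emph{topologically transitive} if for all nonempty open $U,V$ some $h\in\Gamma$ satisfies $h(U)\cap V\neq\emptyset$. Equivalently, $\Gamma$ has a dense orbit. A homeomorphism is \emph{transitive} if the group it generates is topologically transitive. Our negative results therefore apply also to the stronger notion defined by forward iterates.

Isometries will be recognized by the following lemma.

\begin{lemma}\label{lem:isometry}
Let $A_1,A_2$ be homeomorphisms of $S^2$ such that, for all $a,b\in S^2$,
\[
d(a,b)=\tfrac12\iff d(A_1a,A_2b)=\tfrac12 .
\]
Then $A_1=A_2\in O(3)$.
\end{lemma}

\begin{proof}
We have $d(a,a')\le1$ if and only if some point is at distance $1/2$ from both $a$ and $a'$. Hence $A_1$ and $A_1^{-1}$ preserve the relation $d(a,a')\le 1$. Call a triple $(a,b,c)$ \emph{straight} if $b$ is the unique point at distance at most $1$ from both $a$ and $c$. Then $A_1$ preserves straight triples. As $2<\pi$, a triple is straight exactly when $d(a,c)=2$ and $b$ is the midpoint of $a$ and $c$.

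Let $\gamma\colon\R\to S^2$ be a great circle with unit speed. Any three consecutive terms of $(A_1\gamma(n))_{n\in\Z}$ form a straight triple. Thus there is a great circle $\gamma'$ with unit speed such that $A_1\gamma(n)=\gamma'(n)$ for all $n\in\Z$. The integers are dense modulo $2\pi$, so $A_1\gamma=\gamma'$. Any two points lie on a great circle, and therefore $A_1$ is an isometry. Finally, $A_1$ takes the circle of radius $1/2$ about $b$ onto the circle of radius $1/2$ about $A_2b$, whence $A_2b=A_1b$.
\end{proof}

\subsection{Bundles and blow-ups}

By a \emph{bundle} we mean a smooth fiber bundle $p\colon P\to S^2$ whose fibers $P(y)=p^{-1}(y)$ are closed connected $3$-manifolds. Each bundle is given a Riemannian metric, and all bundle projections are denoted by $p$. An \emph{isomorphism} of bundles is a diffeomorphism $f$ with $pf=p$. Sections are smooth, and we use the same symbol for a section and its image.

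\begin{lemma}\label{lem:moving}
Let $P$ be a bundle.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item Every section $s$ is a uniform limit of sections that miss a given finite union of sections.
\item Let $s$ be a section and $\varepsilon>0$. For every section $t$ sufficiently close to $s$ there is an automorphism $f$ with $ft=s$ that is homotopic to $\id$ through maps $\varepsilon$-close to $\id$.
\item Let $C$ be a connected subset of a fiber, $a,a'\in C$, and let $W\supseteq C$ be open in $P$. Then some automorphism sends $a$ to $a'$ and is the identity outside $W$.
\item If $s,s'$ are sections and $\Delta,\Delta'\subseteq S^2$ are disjoint closed round discs, then some section agrees with $s$ on $\Delta$ and with $s'$ on $\Delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The exponential maps of the fibers identify a neighborhood of $s$ with a neighborhood of the zero section in a vector bundle of rank $3$ over $S^2$. Now (a) follows from transversality, as $2+2<5$.

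For (b), fix a smooth cutoff function $\chi$ equal to $1$ near $0$ and with small support. If $t$ is uniformly small, the maps $v\mapsto v+c\chi(|v|)\,t(p(v))$, $0\le c\le1$, extended by the identity, are automorphisms $\varepsilon$-close to $\id$. Take their inverses.

In (c), the points $a,a'$ lie in one component of the open subset $W\cap P(y)$ of a fiber. Hence $a$ is moved to $a'$ by a smooth isotopy of $P(y)$ with compact support in $W$. Trivialize $P$ near $y$ and apply this isotopy in nearby fibers, with the time given by a cutoff function on the base.

In (d), take a disc that contains $\Delta'$ in its interior and misses $\Delta$. Over this disc $P$ is trivial, and $s,s'$ are maps from a disc into a connected manifold, so they are smoothly homotopic. Use a cutoff function as the time of the homotopy.
\end{proof}

For a section $s$ of $P$, let $b\colon\Bl_sP\to P$ be the real projective blow-up along $s$. In local coordinates $(y,v)\in\R^2\times\R^3$ with $p(y,v)=y$ and $s=\{v=0\}$, it is given by
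\[
\Bl_sP=\{(y,v,\ell):\ \ell\in\RP^2,\ v\in\ell\},\qquad b(y,v,\ell)=(y,v).
\]
We call $b$ a \emph{blow-down} with \emph{center} $s$. It is a smooth monotone surjection and a diffeomorphism over $P\setminus s$. With the projection $pb$, the manifold $\Bl_sP$ is a bundle with fibers $P(y)\#\RP^3$. The hypersurface $D_s=b^{-1}(s)$ is an $\RP^2$-bundle over $S^2$. An isomorphism taking one center to another lifts to the blow-ups, and blow-ups along disjoint sections commute.

We denote by
\[
\theta_s\in H^3(P,P\setminus s),\qquad \nu_s\in H^1(\Bl_sP,\Bl_sP\setminus D_s)
\]
the Thom classes of $s$ and $D_s$, and by $e_s\in H^1(\Bl_sP)$ the image of $\nu_s$. The class $e_s$ vanishes on the complement of $D_s$. It is nonzero on each projective plane $b^{-1}(a)$, $a\in s$, since there the normal bundle of $D_s$ is the tautological line bundle.

\begin{lemma}\label{lem:thom}
Let $(K,L)$ be a compact pair and $\xi\colon(K,L)\to(\Bl_sP,\Bl_sP\setminus D_s)$ a map such that $(p\xi)^*$ vanishes on $H^2(S^2)$. Then
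\[
(b\xi)^*\theta_s=\xi^*\nu_s\smile(\xi^*e_s)^2\quad\text{in }H^3(K,L).
\]
\end{lemma}

\begin{proof}
Let $\omega$ generate $H^2(S^2)$. By the Leray--Hirsch theorem, the restrictions of $e_s^2$ and $p^*\omega$ form a basis of $H^2(D_s)$. The Thom isomorphism thus gives
\[
b^*\theta_s=\nu_s\smile(c\,e_s^2+c'p^*\omega)
\]
with $c,c'\in\Z/2$. Restrict this equality to a fiber. There $p^*\omega$ vanishes, while the left side maps to the nonzero top class, because $b$ has degree one modulo $2$ on the fiber. So $c=1$, and it remains to apply $\xi^*$.
\end{proof}

A map $r\colon P\to R$ of bundles is \emph{admissible} if it is a finite composition of isomorphisms and blow-downs. We regard the decomposition as part of the data, and write $Z(r)$ for the union of the images in $R$ of all its centers. Then $Z(r)$ is a finite union of sections, $r$ is a smooth monotone surjection with $pr=p$, and $r$ is a diffeomorphism over $R\setminus Z(r)$. In particular, a section $t$ of $R$ missing $Z(r)$ has a unique \emph{lift} $r^{-1}t$, which is a section of $P$.

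\begin{lemma}\label{lem:commute}
Let $r\colon P\to R$ be admissible, let $t$ be a section of $R$ missing $Z(r)$, and let $s$ be its lift. Then there is an admissible map $\hat r\colon\Bl_sP\to\Bl_tR$ with $b\hat r=rb$ and $\hat r^*e_t=e_s$.
\end{lemma}

\begin{proof}
If $r$ is an isomorphism, it lifts to the blow-ups. If $r$ is a blow-down, its center misses $t$, and we perform the two blow-ups in the opposite order. The existence of $\hat r$ in general follows by induction on the length of the decomposition. Since $\hat r^{-1}(D_t)=D_s$ and $\hat r$ is a diffeomorphism over a neighborhood of $D_t$, we have $\hat r^*\nu_t=\nu_s$.
\end{proof}

\section{A homogeneous continuum over the sphere}

A \emph{tower} is a sequence of bundles $P_k$ with sections $\sigma_k$, $k\in\N$, such that $P_0$ is isomorphic to the trivial bundle $S^2\times S^3$ and $P_{k+1}=\Bl_{\sigma_k}P_k$. For $k\ge m$ let $\pi^k_m\colon P_k\to P_m$ be the composition of the blow-downs. The \emph{limit} of the tower is the continuum $E=\varprojlim P_k$. It comes with projections $\lambda_k\colon E\to P_k$ and $p\colon E\to S^2$.

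A section $s$ of $P_m$ is \emph{marked with label} $k\ge m$ if
\[
s=\pi^k_m\sigma_k\qquad\text{and}\qquad s\cap Z(\pi^k_m)=\emptyset .
\]
The tower is \emph{rich} if, for every $m$, every section of $P_m$ is a uniform limit of marked sections whose labels tend to infinity.

\begin{lemma}\label{lem:rich}
There is a rich tower.
\end{lemma}

\begin{proof}
Split $\N$ into disjoint infinite sets $I_{m,n}$, $m,n\in\N$. We proceed by induction, and as soon as $P_m$ is defined we choose a uniformly dense sequence $(\tau_{m,n})_n$ of its sections. Sections exist, since a section of $P_0$ missing $Z(\pi^m_0)$ can be lifted. Suppose that $P_k$ is defined and $k\in I_{m,n}$. If $k<m$, take any $\sigma_k$. Otherwise Lemma \ref{lem:moving}(a) gives a section of $P_m$ that is $2^{-k}$-close to $\tau_{m,n}$ and misses $Z(\pi^k_m)$. Let $\sigma_k$ be its lift.
\end{proof}

\begin{lemma}\label{lem:extension}
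Let $(P_k)$ be a rich tower with limit $E$, let $r\colon P_m\to R$ and $q\colon R'\to R$ be admissible, and let $\varepsilon>0$. Then there are $k>m$ and an admissible map $r'\colon P_k\to R'$ such that
\[
d(qr',r\pi^k_m)<\varepsilon .
\]
If $x\in E$ and $a'\in R'$ satisfy $q(a')=r\lambda_m(x)$, we can also arrange that $r'\lambda_k(x)=a'$.
\end{lemma}

\begin{proof}
We first ignore the points. By induction on the length of $q$ and uniform continuity, it is enough to treat an isomorphism, where the statement is trivial, and a single blow-down. So let $R'=\Bl_sR$ and $q=b$.

Approximate $s$ by a section missing $Z(r)$, lift it to $P_m$, and approximate the lift by a marked section $\tau$ with label $l$. In this way we achieve that $t=r\tau$ misses $Z(r)$ and is as close to $s$ as we wish. As $r$ is one-to-one over $t$ and $\tau$ misses $Z(\pi^l_m)$, the section $t$ misses
\[
Z(r\pi^l_m)=Z(r)\cup r(Z(\pi^l_m)).
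\]
Its lift to $P_l$ is $\sigma_l$. Lemma \ref{lem:commute} gives an admissible $\hat r\colon P_{l+1}\to\Bl_tR$ with $b\hat r=r\pi^{l+1}_m$. By Lemma \ref{lem:moving}(b) there is an automorphism $f$ of $R$ with $ft=s$ and $d(f,\id)<\varepsilon$. It lifts to an isomorphism $\hat f\colon\Bl_tR\to R'$. For $k=l+1$ and $r'=\hat f\hat r$ we get $qr'=fr\pi^k_m$, as required.

Now let $x,a'$ be given, and put $y=p(x)$. Choose an open neighborhood $W$ of $q(a')$ such that $\diam W<\varepsilon/2$ and $W\cap R(y)$ is connected. The first part gives an admissible $r''\colon P_k\to R'$ with $d(qr'',r\pi^k_m)<\varepsilon/2$ and $qr''\lambda_k(x)\in W$. Both $r''\lambda_k(x)$ and $a'$ belong to $q^{-1}(W\cap R(y))$, which is connected because $q$ is monotone. By Lemma \ref{lem:moving}(c), some automorphism $f'$ of $R'$ sends the former point to the latter and is the identity outside $q^{-1}(W)$. Then $d(qf',q)<\varepsilon/2$, and we take $r'=f'r''$.
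\end{proof}

\begin{lemma}\label{lem:unique}
Let $E,E'$ be the limits of rich towers $(P_k),(P'_k)$, and let $x\in E$, $x'\in E'$ satisfy $p(x)=p(x')$. Then there is a homeomorphism $h\colon E\to E'$ with $ph=p$ and $h(x)=x'$.
\end{lemma}

\begin{proof}
Rescale the metrics so that all bonding maps are $1$-Lipschitz. We will choose bundles $R_i$ such that $R_0,R_2,\dots$ is a subsequence of $(P'_k)$ and $R_1,R_3,\dots$ is a subsequence of $(P_k)$. Let $\beta_i\colon R_{i+2}\to R_i$ be the bonding map, $\mu_i$ the projection of the appropriate limit onto $R_i$, and $a_i\in R_i$ the image of $x'$ or $x$. We will also choose admissible maps $r_i\colon R_{i+1}\to R_i$ with
\[
r_i(a_{i+1})=a_i,\qquad d(r_ir_{i+1},\beta_i)<\varepsilon_i .
\]
Here $\varepsilon_0=1$ and $\varepsilon_{i+1}=\varepsilon_i/(2L_i)$, where $L_i\ge1$ is a Lipschitz constant of $r_i$.

Put $R_0=P'_0$ and $R_1=P_0$. By Lemma \ref{lem:moving}(c) there is an isomorphism $r_0$ with $r_0(a_1)=a_0$. Given $r_i$, we obtain $R_{i+2}$ and $r_{i+1}$ from Lemma \ref{lem:extension}, applied to the tower containing $R_i$ with $r=\id$ and $q=r_i$.

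Comparison with $r_ir_{i+1}r_{i+2}$ shows that
\[
d(\beta_ir_{i+2},r_i\beta_{i+1})\le\varepsilon_i+L_i\varepsilon_{i+1}\le2\varepsilon_i .
\]
So the consecutive terms of the sequence
\[
r_i\mu_{i+1},\quad\beta_ir_{i+2}\mu_{i+3},\quad\beta_i\beta_{i+2}r_{i+4}\mu_{i+5},\quad\dots
\]
are at distances at most $2\varepsilon_i,2\varepsilon_{i+2},\dots$. Its uniform limit $h_i$ satisfies $d(h_i,r_i\mu_{i+1})\le3\varepsilon_i$ and $h_i=\beta_ih_{i+2}$. Hence there are maps $h\colon E\to E'$ and $h'\colon E'\to E$ with $\mu_ih=h_i$ for even $i$ and $\mu_ih'=h_i$ for odd $i$. By the construction, $ph=p$ and $h(x)=x'$. For even $i$ we have
\begin{align*}
d(\mu_ihh',\mu_i)&\le d(h_ih',r_i\mu_{i+1}h')+d(r_ih_{i+1},r_ir_{i+1}\mu_{i+2})+d(r_ir_{i+1},\beta_i)\\
&\le3\varepsilon_i+3L_i\varepsilon_{i+1}+\varepsilon_i\le6\varepsilon_i .
\end{align*}
The bonding maps are $1$-Lipschitz and $\varepsilon_i\to0$, so $hh'=\id$. The same estimate for odd $i$ gives $h'h=\id$.
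\end{proof}

For the remainder of the paper we fix a rich tower $(P_k)$ with limit $E$, and points $w_1,w_2\in S^2$ with $d(w_1,w_2)=1/2$. The group $G=SU(2)$, which is homeomorphic to $S^3$, acts on $S^2$ through the double covering $G\to SO(3)$. Define
\[
X=\{(g,x_1,x_2)\in G\times E\times E:\ p(x_1)=gw_1,\ p(x_2)=gw_2\}.
\]
This is a double cover of the space of pairs described in the introduction. Passing to the cover simplifies the cohomology.

\begin{theorem}\label{thm:homogeneous}
The space $X$ is a homogeneous Peano continuum of dimension $9$, and $H^9(X)\ne0$. For every $a\in G$, some homeomorphism of $X$ acts on the first coordinate by $g\mapsto ag$.
\end{theorem}

\begin{proof}
Define $X_k$ in the same way as $X$, with $P_k$ in place of $E$. Then $X_k\to G$ is a smooth fiber bundle with fibers $P_k(gw_1)\times P_k(gw_2)$, so $X_k$ is a closed connected $9$-manifold. We have $X=\varprojlim X_k$. The bonding maps are monotone, since their point preimages are products of two continua. Thus $X$ is a Peano continuum of dimension at most $9$. Each bonding map is a diffeomorphism over a nonempty open set, so it has degree one modulo $2$. Therefore $H^9(X)\neq0$ and $\dim X=9$.

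Let $(g,x_1,x_2)$ and $(g',x'_1,x'_2)$ be points of $X$, and let $A$ be the rotation given by $a=g'g^{-1}$. Replacing every projection $p$ by $Ap$ and every $\sigma_k$ by $\sigma_kA^{-1}$, we get another rich tower with the same limit $E$. Since $Ap(x_i)=p(x'_i)$, Lemma \ref{lem:unique} gives homeomorphisms $h_1,h_2$ of $E$ with $ph_i=Ap$ and $h_i(x_i)=x'_i$. Then
\[
(c,z_1,z_2)\mapsto(ac,h_1(z_1),h_2(z_2))
\]
is a homeomorphism of $X$ taking the first point to the second. Every $a\in G$ occurs here, because $X\to G$ is onto.
\end{proof}

\section{Every homeomorphism covers an isometry}

To cover all dimensions at once, we fix in this section a continuum $N$ such that $H^1(N)$ is finite, and put $Y=X\times N$. Theorem \ref{thm:B} is the case where $N$ is a point. For $i=1,2$ let $q_i\colon Y\to E$ be the coordinate $x_i$, and let $p_i=pq_i\colon Y\to S^2$. The maps $p_i$ factor through $G$, so $p_i^*$ vanishes on $H^2(S^2)$. For $k\in\N$ we put
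\begin{align*}
e_k&=\lambda_{k+1}^*e_{\sigma_k}\in H^1(E), & T_k&=\lambda_k^{-1}(\sigma_k)\subseteq E,\\
e_{i,k}&=q_i^*e_k\in H^1(Y), & T_{i,k}&=q_i^{-1}(T_k)\subseteq Y.
\end{align*}

\begin{lemma}\label{lem:classes}
Let $y\in S^2$ and $F=p^{-1}(y)\subseteq E$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item The classes $e_k|_F$ form a basis of $H^1(F)$. Any two distinct ones have zero product, their squares are linearly independent, and their cubes are nonzero.
\item The class $e_k$ vanishes on every compact set missing $T_k$ and is nonzero on $T_k\cap F$. Moreover, $\diam(T_k\cap F)\to0$ as $k\to\infty$, uniformly in $y$.
\item Let $s$ be a marked section of $P_m$ with label $k$. Let $(K,L)$ be a compact pair and $\varphi\colon K\to E$ a map such that $\lambda_m\varphi(L)$ misses $s$ and $(p\varphi)^*$ vanishes on $H^2(S^2)$. Then
\[
(\lambda_m\varphi)^*\theta_s=v\smile(\varphi^*e_k)^2\quad\text{in }H^3(K,L),
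\]
for some $v\in H^1(K,L)$ whose image in $H^1(K)$ is $\varphi^*e_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $P_{k+1}(y)\cong P_k(y)\#\RP^3$, and the restriction $e$ of $e_{\sigma_k}$ is the generator coming from $\RP^3$. By the description of the cohomology ring of a connected sum, $b^*$ is injective, $e^3\ne0$, the product of $e$ with $b^*H^1(P_k(y))$ is zero, and
\[
H^n(P_{k+1}(y))=b^*H^n(P_k(y))\oplus\langle e^n\rangle\qquad(n=1,2).
\]
Since $P_0(y)\cong S^3$ and $F=\varprojlim P_k(y)$, the assertion follows.

(b) The first statement holds because $e_{\sigma_k}$ vanishes off $D_{\sigma_k}$. The set $T_k\cap F$ is the preimage of the single point $\sigma_k(y)$ under $\lambda_k$, which gives the statement on diameters. The map $\lambda_{k+1}$ takes this set monotonically onto the projective plane $b^{-1}(\sigma_k(y))$, where $e_{\sigma_k}$ is nonzero. Now use the Vietoris--Begle theorem.

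(c) Lemma \ref{lem:commute}, applied to $\pi^k_m$, gives $\hat r\colon P_{k+1}\to\Bl_sP_m$ with $b\hat r=\pi^{k+1}_m$ and $\hat r^*e_s=e_{\sigma_k}$. Apply Lemma \ref{lem:thom} to $\xi=\hat r\lambda_{k+1}\varphi$, and put $v=\xi^*\nu_s$.
\end{proof}

\begin{lemma}\label{lem:permute}
Let $h$ be a homeomorphism of $Y$. There are a permutation $\rho$ of $\{1,2\}$ and permutations $\kappa_1,\kappa_2$ of $\N$ such that
\begin{equation}\label{eq:permute}
h^*e_{\rho(i),k}=e_{i,\kappa_i(k)}\qquad(i=1,2,\ k\in\N).
\end{equation}
Moreover, for every sequence $k_n\to\infty$,
\begin{equation}\label{eq:Ls}
h\bigl(\Ls_nT_{i,\kappa_i(k_n)}\bigr)=\Ls_nT_{\rho(i),k_n}.
\end{equation}
\end{lemma}

\begin{proof}
As $G\cong S^3$, the Wang sequence shows that restriction from $X_k$ to a fiber over $G$ is bijective on $H^1$ and injective on $H^2$. By passing to the limit and using the K\"unneth formula, the same holds for restriction from $Y$ to its fiber $F_1\times F_2\times N$ over a point of $G$, where $F_1,F_2$ are fibers of $E$. Thus
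\[
H^1(Y)=V_1\oplus V_2\oplus V_3,
\]
where $V_i$ has the basis $(e_{i,k})_k$ for $i=1,2$, and $V_3\cong H^1(N)$ is finite. Furthermore, the vanishing of products can be tested on $F_1\times F_2\times N$. Hence $\alpha=\alpha_1+\alpha_2+\alpha_3$ and $\beta=\beta_1+\beta_2+\beta_3$ have zero product if and only if
\[
\alpha_i\smile\beta_i=0\ \text{ for all }i,\qquad\alpha_i\otimes\beta_j=\beta_i\otimes\alpha_j\ \text{ for all }i\ne j .
\]

For $\alpha\ne0$ let $\Ann(\alpha)=\{\beta\in H^1(Y):\alpha\smile\beta=0\}$. If $\alpha$ has at least two nonzero components, the tensor equations force $\beta$ to be a scalar multiple of $\alpha$, so $\Ann(\alpha)$ is finite. If $\alpha\in V_i$, they force $\beta\in V_i$. For $i=3$ the annihilator is then finite. For $i=1,2$, Lemma \ref{lem:classes}(a) shows that it is spanned by those $e_{i,k}$ that do not occur in $\alpha$.

Consequently, among the nonzero classes with infinite annihilator, the $e_{i,k}$ are exactly those whose annihilator is maximal under inclusion. Two distinct classes $e_{i,k}$, $e_{j,l}$ have zero product exactly when $i=j$. The ring automorphism $h^*$ preserves both properties, which proves \eqref{eq:permute}.

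Equality \eqref{eq:Ls} follows from \eqref{eq:permute} and the next claim.

\begin{claim*}
Let $k_n\to\infty$. A point $x\in Y$ belongs to $\Ls_nT_{i,k_n}$ if and only if, for every closed neighborhood $W$ of $x$, we have $e_{i,k_n}|_W\neq0$ for infinitely many $n$.
\end{claim*}

\begin{proofofclaim}
We use Lemma \ref{lem:classes}(b). If $x\notin\Ls_nT_{i,k_n}$, some $W$ misses $T_{i,k_n}$ for all large $n$, and then $e_{i,k_n}|_W=0$. Conversely, take any point of $T_{i,k}$ and vary only its coordinate $x_i$, within the intersection of $T_k$ with the fiber of $E$ containing $x_i$. This gives a compact subset of $Y$ on which $e_{i,k}$ is nonzero. The diameters of these sets tend to zero uniformly as $k\to\infty$. If $x\in\Ls_nT_{i,k_n}$, every $W$ therefore contains such a set for infinitely many $k=k_n$.
\end{proofofclaim}
\end{proof}

The next lemma is the main step. A class $e_k$ with a large index is concentrated at a single place in each fiber. If the image of a fiber were spread over different points of $S^2$, we could splice two sections and obtain such a class that is visible at two different places.

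\begin{lemma}\label{lem:fibers}
Let $h$ and $\rho$ be as in Lemma \ref{lem:permute}, and let $i\in\{1,2\}$. Then $p_{\rho(i)}h$ is constant on every fiber of $p_i$.
\end{lemma}

\begin{proof}
Put $j=\rho(i)$ and $\kappa=\kappa_i$. Fix $y\in S^2$ and let $F=p^{-1}(y)\subseteq E$. Separating the coordinate $x_i$ from the others, we write $p_i^{-1}(y)=F\times M$. Suppose that $p_jh$ takes different values at points $(a,z)$ and $(a',z')$ of $F\times M$. Since $F$ is a nondegenerate continuum, we may assume after a small change of $a$ that $a\ne a'$. Define $\varphi,\varphi'\colon F\to E$ by
\[
\varphi(x)=q_jh(x,z),\qquad\varphi'(x)=q_jh(x,z').
\]
By \eqref{eq:permute},
\begin{equation}\label{eq:pullback}
\varphi^*e_k=\varphi'^*e_k=e_{\kappa(k)}|_F\qquad(k\in\N).
\end{equation}
The maps $p\varphi$ and $p\varphi'$ factor through $p_j$, so they induce zero on $H^2(S^2)$.

As $p\varphi(a)\neq p\varphi'(a')$, there are disjoint closed round discs $\Delta,\Delta'\subseteq S^2$ and open neighborhoods $U,U'$ of $a,a'$ in $F$ such that
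\[
\cl U\cap\cl{U'}=\emptyset,\qquad p\varphi(\cl U)\subseteq\Int\Delta,\qquad p\varphi'(\cl{U'})\subseteq\Int\Delta' .
\]
The boundaries $\bd U$, $\bd U'$ are taken in $F$. We state the claims below for $\varphi$ and $U$; they hold for $\varphi'$ and $U'$ with the same proofs.

\begin{claim*}
For every sufficiently large $m$, some marked section of $P_m$ misses $\lambda_m\varphi(F\setminus U)$.
\end{claim*}

\begin{proofofclaim}
Choose $l$ with $\lambda_l^{-1}(\lambda_l(a))\subseteq U$. Moving $\sigma_l$ by Lemma \ref{lem:moving}(c), we get a section $\tau$ of $P_l$ with $\tau(y)=\lambda_l(a)$. It is the limit of marked sections whose labels tend to infinity. Write these labels as $\kappa(k_n)$. The $n$-th of these sections is $\lambda_l(T_{\kappa(k_n)})$, and hence
\[
\Ls_nT_{i,\kappa(k_n)}\subseteq(\lambda_lq_i)^{-1}(\tau).
\]
The set on the right misses $(F\setminus U)\times\{z\}$. By \eqref{eq:Ls}, the compact set $h((F\setminus U)\times\{z\})$ misses $\Ls_nT_{j,k_n}$, and so it misses $T_{j,k}$ for some $k$. This means that $\sigma_k$ misses $\lambda_k\varphi(F\setminus U)$.

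Let $m\ge k$. By Lemma \ref{lem:moving}(a), some section of $P_k$ misses both $\lambda_k\varphi(F\setminus U)$ and $Z(\pi^m_k)$. Its lift to $P_m$ misses $\lambda_m\varphi(F\setminus U)$, and so does every marked section close enough to the lift.
\end{proofofclaim}

Fix $m$ large enough for both $\varphi$ and $\varphi'$, and put $\psi=\lambda_m\varphi$, $\psi'=\lambda_m\varphi'$. Let $s$ and $s'$ be marked sections of $P_m$ missing $\psi(F\setminus U)$ and $\psi'(F\setminus U')$, respectively.

\begin{claim*}
The class $(\psi|_{\cl U})^*\theta_s\in H^3(\cl U,\bd U)$ is nonzero.
\end{claim*}

\begin{proofofclaim}
Let $k$ be the label of $s$. By Lemma \ref{lem:classes}(c), the class $\psi^*\theta_s\in H^3(F,F\setminus U)$ maps to $(\varphi^*e_k)^3\in H^3(F)$. This cube is nonzero by \eqref{eq:pullback} and Lemma \ref{lem:classes}(a). Since restriction to $(\cl U,\bd U)$ is an isomorphism, the claim follows.
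\end{proofofclaim}

By Lemma \ref{lem:moving}(d) there is a section $s''$ of $P_m$ that agrees with $s$ on $\Delta$ and with $s'$ on $\Delta'$.

\begin{claim*}
Every section $t$ of $P_m$ sufficiently close to $s''$ misses $\psi(\bd U)$, and $(\psi|_{\cl U})^*\theta_t\in H^3(\cl U,\bd U)$ is nonzero.
\end{claim*}

\begin{proofofclaim}
The set $\psi(\cl U)$ lies over $\Int\Delta$, where $s''$ and $s$ coincide, as do their Thom classes. By the previous claim the assertion holds for $t=s''$. For $t$ close to $s''$, Lemma \ref{lem:moving}(b) gives an automorphism $f$ with $ft=s''$, joined to $\id$ by a homotopy so small that it keeps the compact set $\psi(\bd U)$ away from $s''$. In particular, $t$ misses $\psi(\bd U)$. The restrictions of $f\psi$ and $\psi$ are homotopic as maps $(\cl U,\bd U)\to(P_m,P_m\setminus s'')$. Since $\theta_t=f^*\theta_{s''}$, we obtain $(\psi|_{\cl U})^*\theta_t=(\psi|_{\cl U})^*\theta_{s''}\neq0$.
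\end{proofofclaim}

By richness there are marked sections $t$, with arbitrarily large labels $k$, to which the last claim applies for both $\psi$ and $\psi'$. Lemma \ref{lem:classes}(c), used for the pairs $(\cl U,\bd U)$ and $(\cl{U'},\bd U')$, shows that $\varphi^*e_k$ is nonzero on $\cl U$ and that $\varphi'^*e_k$ is nonzero on $\cl{U'}$. By \eqref{eq:pullback}, the class $e_{\kappa(k)}$ is nonzero on both sets. So $T_{\kappa(k)}\cap F$ meets both $\cl U$ and $\cl{U'}$ for infinitely many $k$. These two compact sets are disjoint, while $\diam(T_{\kappa(k)}\cap F)\to0$ by Lemma \ref{lem:classes}(b). This is a contradiction.
\end{proof}

Let $w_0$ be the midpoint of $w_1$ and $w_2$, and let $\Phi\colon Y\to S^2$ send a point with first coordinate $g$ to $gw_0$. Thus $\Phi(x)$ is the midpoint of $p_1(x)$ and $p_2(x)$.

\begin{theorem}\label{thm:isometry}
The map $\Phi$ is an open surjection. For every homeomorphism $h$ of $Y$ there is a unique $A_h\in O(3)$ with $\Phi h=A_h\Phi$. The assignment $h\mapsto A_h$ is a homomorphism whose image contains $SO(3)$.
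\end{theorem}

\begin{proof}
The projections $X\to X_k$ are onto, preimages of open sets under them form a base of $X$, and the maps $X_k\to G$ are open. Hence $X\to G$ is an open surjection, and so is $\Phi$.

The maps $p_1,p_2$ are quotient maps. By Lemma \ref{lem:fibers}, applied to $h$ and to $h^{-1}$, there are homeomorphisms $A_1,A_2$ of $S^2$ with $p_{\rho(i)}h=A_ip_i$. Both $(p_1,p_2)$ and $(p_2,p_1)$ map $Y$ onto the set
\[
\{(a,b)\in S^2\times S^2:\ d(a,b)=1/2\}.
\]
Therefore the bijection $A_1\times A_2$ maps this set onto itself. By Lemma \ref{lem:isometry}, $A_1=A_2$ is an isometry, which we call $A_h$. It takes the unordered pair $\{p_1(x),p_2(x)\}$ to $\{p_1h(x),p_2h(x)\}$, and so it takes $\Phi(x)$ to $\Phi h(x)$.

Uniqueness and the homomorphism property follow from the surjectivity of $\Phi$. All rotations occur by the last part of Theorem \ref{thm:homogeneous}.
\end{proof}

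\section{No homeomorphism is transitive}

\begin{theorem}\label{thm:nontransitive}
Let $N$ be a continuum with $H^1(N)$ finite, and let $Y=X\times N$.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item Every homeomorphism of $Y$ has a nonconstant continuous invariant function, and all its orbits are nowhere dense. In particular, it is not transitive.
\item Every topologically transitive group of homeomorphisms of $Y$ contains a free group of rank two. In particular, it is not amenable as a discrete group.
\end{enumerate}
For every $n\in\{9,10,\dots,\infty\}$ one can choose $N$ so that $Y$ is a homogeneous Peano continuum of dimension $n$.
\end{theorem}

\begin{proof}
(a) Let $h$ be a homeomorphism of $Y$. The matrix $A_h\in O(3)$ has a unit eigenvector $v$ with eigenvalue $\pm1$. By Theorem \ref{thm:isometry}, the function
\[
x\mapsto|\langle\Phi(x),v\rangle|
\]
is invariant under $h$ and maps $Y$ onto $[0,1]$. Its level sets are preimages of closed nowhere dense subsets of $S^2$ under the open map $\Phi$, so they are nowhere dense. Every orbit lies in one of them.

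(b) If $\Gamma$ has a dense orbit in $Y$, its image $\Gamma'\subseteq O(3)$ has a dense orbit in $S^2$. The closure of $\Gamma'$ then acts transitively on $S^2$, and so it contains $SO(3)$. Thus $\Gamma'$ has no solvable subgroup of finite index. By the theorem of Tits \cite{Tits}, a real linear group with this property contains a free group of rank two. Any preimages of its two generators generate a free subgroup of $\Gamma$ of rank two.

Finally, let $N$ be a point if $n=9$, the sphere $S^{n-9}$ if $9<n<\infty$, and the Hilbert cube if $n=\infty$. In each case $Y$ is a product of two homogeneous Peano continua. For finite $n$ we have $\dim Y\le n$, and $H^n(Y)\ne0$ by Theorem \ref{thm:homogeneous} and the K\"unneth formula, so $\dim Y=n$. For $n=\infty$ the space $Y$ contains a Hilbert cube.
\end{proof}

Some restriction on $N$ is necessary: for $N=X^{\N}$ the product $X\times N$ is homeomorphic to $X^{\Z}$, on which the shift is transitive.

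\end{document}
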